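\documentclass[11pt, letterpaper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype, geometry, amsmath, amssymb, amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[The non-relativistic limit by an energy estimate]
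{The non-relativistic limit of the Klein--Gordon equation by an energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hassell, Jia, Sussman, and Vasy proved that, on asymptotically Minkowski
spacetimes with time-dependent coefficients, the solution of the Klein--Gordon
Cauchy problem is approximated globally by two modulated Schr\"odinger waves as
the speed of light $c$ tends to infinity. Their proof rests on three new
pseudodifferential calculi and on the estimates of a companion paper. We give a
short, self-contained proof using integration by parts, Gr\"onwall's inequality,
and Sobolev embedding. It yields a stronger bound under weaker hypotheses. We
also determine exactly when the error improves from $O(1/c)$ to $O(1/c^2)$,
which corrects a sufficient condition stated in their theorem.
\end{abstract}

\maketitle
\tableofcontents

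\section{Introduction}\label{sec:intro}

This article gives an elementary proof of the main theorem of Hassell, Jia,
Sussman, and Vasy \cite[Thm.\ 2.3]{HJSV} on the non-relativistic limit of the
Klein--Gordon equation. That theorem allows a variable metric and is global in
time. We state it in \S\ref{sec:main}, and begin here with the model case of a
charged particle in flat spacetime,
\begin{equation}\label{eq:flat}
P=-c^{-2}(\partial_t+iV)^2-(i\nabla+\bfA)^2-c^2+W_0,
\end{equation}
where $V,\bfA,W_0$ are real functions of $(t,x)\in\R\times\R^d$. Let $u$ solve
\begin{equation}\label{eq:IVP}
Pu=0,\qquad u|_{t=0}=\varphi,\qquad \partial_tu|_{t=0}=c^2\psi .
\end{equation}
Throughout, $\varphi,\psi$ lie in $H^\infty=\bigcap_sH^s(\R^d)$, which contains
the Schwartz space. We compare $u$ with
\begin{equation}\label{eq:ansatz}
v=e^{-ic^2t}v_-+e^{ic^2t}v_+,\qquad
v_\pm|_{t=0}=\varphi_\pm:=(\varphi\mp i\psi)/2,
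\end{equation}
where $v_\pm$ solve Schr\"odinger equations that do not involve $c$. The letter
$L$ always denotes a fixed polynomial, with constant coefficients, in
$c^{-2}\partial_t,\partial_{x_1},\dots,\partial_{x_d}$.

\begin{theorem}\label{thm:flat}
Suppose that $V,\bfA,W_0$ and all of their derivatives are bounded on
$[-T,T]\times\R^d$, and let $v_\pm$ solve
\[
\big(\pm i\partial_t+\tfrac12(i\nabla+\bfA)^2\mp V-\tfrac12W_0\big)v_\pm=0.
\]
Then, for every $L$ and every $p\in[2,\infty]$,
\[
\sup_{|t|\le T}\norm{L(u-v)(t)}_{L^p(\R^d)}=O(c^{-2})\quad\text{as }c\to\infty.
\]
\end{theorem}

\begin{remark}
This contains \cite[Thm.\ 1.1]{HJSV}, in which the norm carries a spatial weight
and the coefficients decay and are smooth in $t/|x|$, $1/|x|$, $x/|x|$ near
spatial infinity. It also covers coefficients in
$C^\infty(\R_t;C^\infty(\overline{\R^d}))$, with $\overline{\R^d}$ the radial
compactification. That case is listed as open in \cite[\S2.5]{HJSV}.
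\end{remark}

\subsection{Literature review}

For time-independent coefficients, the limit was studied by Schoene \cite{Sch},
Cirincione--Chernoff \cite{CC}, and Veseli\'c \cite{Ves}. For nonlinear
equations, see for instance \cite{MN,BMS}. A longer survey is in
\cite[\S1.1]{HJSV}. The works closest to this one are the following.
\begin{itemize}
\item The only earlier proof that we know of in the present generality is that of
\cite{HJSV}. It converts the Cauchy problem into advanced and retarded problems
with singular forcing, and then applies the second-microlocal propagation and
radial point estimates of \cite{HJSV0}. An energy estimate for times of size
$c^{-2}$ is proved in \cite[App.\ E]{HJSV} for a different purpose. It is
remarked there, without proof, that it extends to times of size $1$.
Proposition \ref{prop:energy} below is an estimate of this kind which holds for
all time and controls arbitrarily many unscaled spatial derivatives.
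\item Our overall scheme is the usual one of geometric optics: insert the ansatz
into the equation and apply a stability estimate to the error. Lu--Zhang
\cite{LZ} and Bao--Lu--Zhang \cite{BLZ} use it for nonlinear Klein--Gordon
equations with constant coefficients. The unknowns
$(u,c^{-2}\partial_tu,c^{-1}\nabla u)$, the use of time-integrable coefficients,
and an error bound of the form $(1+t)c^{-2}$ all appear in \cite{BLZ}.
\item That Sobolev estimates are uniform when the large terms of a hyperbolic
equation have constant coefficients is a basic principle of singular limits; see
Klainerman--Majda \cite{KM}. Controlling a Klein--Gordon evolution by its
instantaneous energy is standard for fixed $c$; see Derezi\'nski--Siemssen
\cite{DS}, who also normalize the coefficient of $\partial_t^2$.
\item Formal expansions in $1/c$ on a general metric are worked out by
Schwartz--Giulini \cite{SG}. They include the term involving $w$ in
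\eqref{eq:conj} below.
\end{itemize}
The tools used here are thus classical. The contribution is to show that they
suffice for the global theorem, with long-range metrics and complex lower-order
terms. We neither use nor reprove the microlocal estimates of \cite{HJSV0}, which
have other applications, such as the Feynman problem.

\section{Main theorem and summary of methods}\label{sec:main}

\subsection{Energy methods}

Write $\triangle=-\sum_j\partial_{x_j}^2$, $\ang t=(1+t^2)^{1/2}$, $r=|x|$, and
\[
Z_0=c^{-2}\partial_t,\qquad Z_j=c^{-1}\partial_{x_j},\qquad
\bfZ f=(f,Z_0f,Z_1f,\dots,Z_df).
\]
The free Klein--Gordon equation conserves $\norm{\bfZ f(t)}_{H^s}$. We show that,
with variable coefficients, this norm stays bounded uniformly in $c$ and $t$.

Uniformity in $c$ holds because, once the equation is solved for
$\partial_t^2f$, its terms of size $c^2$ have constant coefficients and so
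commute with $\partial_x$. For uniformity in $t$, the obstacle is that the
coefficients decay only like $\ang t^{-1}$. However, their symmetric part can be
included in the energy and their skew part does not change it. What remains
involves only derivatives and imaginary parts of the coefficients, and these are
$O(\ang t^{-2})$.

We apply this estimate directly to $u-v$. Since $Pv$ is small uniformly in time,
the error grows at most linearly in $t$. The exact solution $u$ is never split
into parts of positive and negative energy.

\subsection{Main results}\label{subsec:results}

As in \cite[\S2.3]{HJSV}, let
\begin{align}
g&=-c^2\dd t^2+\mathrm{d}x^2+\alpha\dd t^2+c^{-1}w_j\dd t\dd x_j
   +c^{-2}h_{jk}\dd x_j\dd x_k,\label{eq:g}\\
P&=\square_g-c^2+i\beta c^{-2}\partial_t+iB\cdot\nabla+W,\label{eq:P}
\end{align}
where $\square_g=|g|^{-1/2}\partial_\mu|g|^{1/2}g^{\mu\nu}\partial_\nu$. Repeated
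Latin indices are summed over $1,\dots,d$ and Greek ones over $0,\dots,d$. The
functions $\alpha,w_j,h_{jk}=h_{kj}$ are real, while $\beta,B_j,W$ may be
complex. All may depend on $(t,x,c)$. Put $U=W+\alpha$, and let a subscript
$\infty$ denote the limit as $c\to\infty$.

Let $S^m$ be the space of functions with
$|\partial_{t,x}^\gamma f|\le C_\gamma(1+t^2+r^2)^{(m-|\gamma|)/2}$ for all
$\gamma$. The hypotheses of \cite{HJSV} include:
\begin{itemize}
\item[(S)] $\alpha,w_j,h_{jk},\beta,B_j,W\in C^\infty([0,1)_{1/c};S^{-1})$, their
imaginary parts lie in $C^\infty([0,1)_{1/c};S^{-2})$, and $B_\infty$ is real.
\end{itemize}
Their remaining hypotheses (classical expansions, non-trapping, global
hyperbolicity) will not be invoked. The rate of convergence is decided by the
following condition:
\begin{itemize}
\item[(Q)] $w_\infty=0$, and the Taylor expansions of $\beta,B,U$ in $1/c$ have
no linear term.
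\end{itemize}
The limiting Schr\"odinger operators are\footnote{These are the normal operators
$N(P_\pm)$ of \cite{HJSV}, that is, the limits of $e^{\mp ic^2t}Pe^{\pm ic^2t}$;
see Lemma \ref{lem:conj}. The sign of $\beta$ is misprinted in
\cite[Prop.\ 2.5]{HJSV}. The sign here agrees with \cite[Thm.\ 1.1]{HJSV}.}
\begin{equation}\label{eq:N}
N_\pm=\mp2i\partial_t-\triangle+iB_\infty\cdot\nabla+U_\infty\mp\beta_\infty .
\end{equation}

\begin{theorem}\label{thm:main}
Assume \textup{(S)}. Let $u$ solve \eqref{eq:IVP}, and define $v$ by
\eqref{eq:ansatz} with $N_\pm v_\pm=0$. Put $\kappa=2$ if \textup{(Q)} holds and
$\kappa=1$ otherwise. For every $L$ and $p\in[2,\infty]$ there is a constant $C$
such that, for all large $c$,
\begin{equation}\label{eq:fixed}
\norm{L(u-v)(t)}_{L^p(\R^d)}\le Cc^{-\kappa}\ang t
\end{equation}
for all $t\in\R$. In particular, for every $\varepsilon>0$,
\begin{equation}\label{eq:weighted}
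\norm{(1+r^2+t^2)^{-3/4-\varepsilon}L(u-v)}_{L^p(\R^{1+d})}=O(c^{-\kappa}).
\end{equation}
\end{theorem}

Estimate \eqref{eq:weighted} is the conclusion of \cite[Thm.\ 2.3]{HJSV}.

\begin{remark}[The hypothesis for the rate $c^{-2}$]\label{rem:Q}
In \cite[\S5.1.3]{HJSV}, the improved rate is derived from the assumption that
$P$ agrees with a model operator $P_1$ to second order at the two ``parabolic
faces.'' That assumption forces $e^{\mp ic^2t}Pe^{\pm ic^2t}$ to have no $1/c$
term, which by \eqref{eq:M} is exactly (Q). So Theorem \ref{thm:main} covers it.

The statement of \cite[Thm.\ 2.3]{HJSV} adds that it is enough for all of the
coefficients to be smooth in $1/c^2$. This is true when $w_\infty=0$, because (Q)
then holds. It is false when $w_\infty\neq0$: we show in
Proposition \ref{prop:sharp} that (Q) is \emph{necessary} for the improved rate to
hold for all Schwartz data. We also show there that an explicit corrector restores
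the rate $c^{-2}$ in every case.
\end{remark}

\subsection{Analytic assumptions}\label{subsec:assumptions}

The proof uses less than (S), and treats Theorems \ref{thm:flat} and
\ref{thm:main} together. Let $I$ be $\R$ or $[-T,T]$, and let $c\ge c_0$ with
$c_0$ large. Consider three classes of $c$-dependent smooth functions on
$I\times\R^d$, with all bounds uniform in $c$:
\begin{align*}
\cB&=\{f:|\partial_{t,x}^\gamma f|\le C_\gamma\text{ for all }\gamma\},\\
\cI&=\{f:|\partial_{t,x}^\gamma f|\le C_\gamma\ang t^{-2}\text{ for all }\gamma\},\\
\cA&=\{f\in\cB:\partial_tf,\partial_{x_1}f,\dots,\partial_{x_d}f\in\cI\}.
\end{align*}
Then $\cI\subset\cA\subset\cB$ and $\cB\cdot\cI\subset\cI$. The class $\cA$ is an
algebra containing $1$ and $1/c$, and it contains $1/f$ whenever $f\in\cA$ is
bounded away from zero. If $I$ is bounded, the three classes coincide. We assume,
for some $\kappa\in\{1,2\}$, that
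\begin{gather}
\alpha,w_j,h_{jk},\beta,B_j,W\in\cA,\qquad
\Im\beta,\ c\,\Im B_j,\ \Im W\in\cI,\label{eq:A}\\
\beta-\beta_\infty,\quad B-B_\infty,\quad U-U_\infty,\quad w/c\quad
\text{lie in } c^{-\kappa}\cB.\label{eq:B}
\end{gather}
Letting $c\to\infty$ in the bounds \eqref{eq:A} gives
\begin{equation}\label{eq:limits}
\beta_\infty,B_\infty,U_\infty\in\cA,\qquad
\Im\beta_\infty,\Im U_\infty\in\cI,\qquad \Im B_\infty=0.
\end{equation}

Bounded families in $S^{-1}$ belong to $\cA$, and bounded families in $S^{-2}$
belong to $\cI$. By Taylor's theorem in $1/c$, therefore, (S) implies
\eqref{eq:A} and \eqref{eq:B} with $I=\R$ and with $\kappa$ as in
Theorem \ref{thm:main}.

\subsection{Examples}

\begin{example}[Electromagnetic potentials]\label{ex:EM}
The operator \eqref{eq:flat} is \eqref{eq:P} with $\alpha,w,h=0$ and
\[
\beta=-2V,\qquad B=-2\bfA,\qquad
W=W_0-|\bfA|^2-i\dv\bfA+c^{-2}(V^2-i\partial_tV).
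\]
In the setting of Theorem \ref{thm:flat}, conditions \eqref{eq:A} and
\eqref{eq:B} hold with $I=[-T,T]$ and $\kappa=2$. The Schr\"odinger operator in
that theorem is $-N_\pm/2$.
\end{example}

\begin{example}[A metric with a cross term]
Let $w\in C_{\mathrm c}^\infty(\R^{1+d};\R^d)$ be nonzero and independent of $c$,
and let the other coefficients vanish. Then (S) holds and all coefficients are
smooth in $1/c^2$, but (Q) fails. To see why $w$ acts at order $1/c$, substitute
$x+t\xi/c$ for $x$ in the Minkowski metric, with $\xi\in\R^d$ fixed. This produces
$w=2\xi$, and it displaces each free solution by a distance $|t\xi|/c$.
\end{example}

\subsection{Outline}

The energy estimates are proved in \S\ref{sec:energy}. Both theorems are deduced
in \S\ref{subsec:conj}--\ref{subsec:proof}. The necessity of (Q) is proved in
\S\ref{subsec:sharp} and is not used elsewhere. From now on we assume \eqref{eq:A}
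and \eqref{eq:B}. Constants implicit in $\lesssim$ do not depend on $c$ or $t$.
Unmarked norms and inner products are those of $L^2(\R^d,\mathrm{d}x)$, and
$s\in\N=\{0,1,\dots\}$.

\section{Uniform energy estimates}\label{sec:energy}

\subsection{The form of the operator}

We take metric components in the coordinates $x^0=ct$, $x^j=x_j$. Thus
$\partial_0=c^{-1}\partial_t$, and $\partial_\mu=cZ_\mu$ for every $\mu$.

\begin{lemma}\label{lem:metric}
There are real $a^{\mu\nu}=a^{\nu\mu}\in\cA$ and $b^\nu\in\cI$ such that
\begin{equation}\label{eq:Pform}
P=-c^{-2}\partial_t^2-\triangle-c^2+a^{\mu\nu}Z_\mu Z_\nu+c^{-1}b^\nu Z_\nu
+i\beta Z_0+iB\cdot\nabla+W .
\end{equation}
Moreover, $a^{00}+\alpha$ and $2a^{0j}-w_j$ lie in $c^{-2}\cB$, and
$b^0-\frac12\dv w\in c^{-1}\cB$.
\end{lemma}

\begin{proof}
The matrix of $g$ is $G=\eta+c^{-2}\Gamma$, where
$\eta=\operatorname{diag}(-1,1,\dots,1)$, $\Gamma_{00}=\alpha$,
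$\Gamma_{0j}=w_j/2$, and $\Gamma_{jk}=h_{jk}$. For $c_0$ large, $G^{-1}$ has
entries in $\cA$, and
\[
G^{-1}=\eta+c^{-2}a,\qquad a=-\eta\Gamma G^{-1}\in-\eta\Gamma\eta+c^{-2}\cA .
\]
This gives the claims about $a$. Since
$\partial_\mu\log|\det G|=c^{-2}\tr(G^{-1}\partial_\mu\Gamma)$, expanding
$\square_g$ gives \eqref{eq:Pform} with
\[
b^\nu=\partial_\mu a^{\mu\nu}+\tfrac12g^{\mu\nu}\tr(G^{-1}\partial_\mu\Gamma)\in\cI.
\]
As $\partial_0=c^{-1}\partial_t$ and $g^{j0}=c^{-2}a^{j0}$, we have
$b^0\in\partial_ja^{j0}+c^{-1}\cB=\frac12\dv w+c^{-1}\cB$.
\end{proof}

Now divide by $g^{00}=-1+c^{-2}a^{00}$. We have $1/g^{00}=-1+c^{-2}\lambda$ with
$\lambda=a^{00}/g^{00}\in\cA$, so $\tilde P=(g^{00})^{-1}P$ is given by
\begin{multline}\label{eq:Ptilde}
\tilde P=c^{-2}\partial_t^2+\triangle+c^2+\lambda(Z_jZ_j-1)\\
+\frac1{g^{00}}\Big(2a^{0j}Z_jZ_0+a^{jk}Z_jZ_k+c^{-1}b^\nu Z_\nu
+i\beta Z_0+iB\cdot\nabla+W\Big).
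\end{multline}

\begin{lemma}\label{lem:normal}
We can write
\begin{equation}\label{eq:normal}
\tilde P=c^{-2}\partial_t^2+c^2+H+KZ_0+R,
\end{equation}
where $R$ is a combination of $1,Z_0,\dots,Z_d$ with coefficients in $\cI$, and
\[
H=\triangle+Z_j\circ m_{jk}Z_k+i(n_j\partial_j+\partial_j\circ n_j)+n_0,\qquad
K=\ell_jZ_j+Z_j\circ\ell_j+i\ell_0,
\]
with real $m_{jk}=m_{kj},n_\mu,\ell_\mu\in\cA$. In particular, at each time, $H$
is symmetric and $K$ is skew-symmetric on $H^\infty\subset L^2(\R^d)$.
\end{lemma}

\begin{proof}
Take
\[
m_{jk}=\lambda\delta_{jk}+\frac{a^{jk}}{g^{00}},\quad
n_j=\frac{\Re B_j}{2g^{00}},\quad n_0=\frac{\Re W}{g^{00}}-\lambda,\quad
\ell_j=\frac{a^{0j}}{g^{00}},\quad \ell_0=\frac{\Re\beta}{g^{00}}.
\]
Comparison with \eqref{eq:Ptilde} gives
\[
R=\frac{c^{-1}b^\nu Z_\nu-(\Im\beta)Z_0-(c\,\Im B_j)Z_j+i\Im W}{g^{00}}
-(Z_jm_{jk})Z_k-(Z_j\ell_j)Z_0-i(\partial_jn_j).
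\]
All of these coefficients lie in $\cI$, by \eqref{eq:A} and the definition
of $\cA$.
\end{proof}

\subsection{The Klein--Gordon estimate}

\begin{proposition}\label{prop:energy}
For every $s$, all $f\in C^\infty(I;H^\infty)$, and all $t\in I$,
\[
\norm{\bfZ f(t)}_{H^s}\lesssim\norm{\bfZ f(0)}_{H^s}
+\Big|\int_0^t\norm{Pf(t')}_{H^s}\dd t'\Big| .
\]
\end{proposition}

\begin{proof}
Define $E[f]=\norm{Z_0f}^2+\norm f^2+c^{-2}\ang{Hf,f}$. Integrating by parts,
\begin{equation}\label{eq:E}
E[f]=\norm{\bfZ f}^2-c^{-2}\ang{m_{jk}Z_kf,Z_jf}
+2c^{-1}\Re\ang{in_jZ_jf,f}+c^{-2}\ang{n_0f,f}.
\end{equation}
Hence $\frac12\norm{\bfZ f}^2\le E[f]\le2\norm{\bfZ f}^2$ if $c_0$ is large. Let
$\dot H$ be obtained from $H$ by differentiating its coefficients in $t$. Since
$H$ is symmetric and $K$ is skew-symmetric,
\begin{align*}
\frac{\mathrm{d}}{\mathrm{d}t}E[f]
&=2\Re\ang{(c^{-2}\partial_t^2+c^2+H)f,Z_0f}+c^{-2}\ang{\dot Hf,f}\\
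&=2\Re\ang{\tilde Pf,Z_0f}-2\Re\ang{Rf,Z_0f}+c^{-2}\ang{\dot Hf,f}.
\end{align*}
The final term consists of the last three terms of \eqref{eq:E}, with $m_{jk}$
and $n_\mu$ replaced by their time derivatives. These lie in $\cI$, as do the
coefficients of $R$. Therefore
\begin{equation}\label{eq:dE}
\frac{\mathrm{d}}{\mathrm{d}t}E[f]
=2\Re\ang{\tilde Pf,Z_0f}+O\big(\ang t^{-2}\norm{\bfZ f}^2\big).
\end{equation}

Next let $|\gamma|\le s$. The first three terms of \eqref{eq:Ptilde} commute with
$\partial_x^\gamma$. The others, applied to $f$, give a sum of terms $qF$ and
$q\,\partial_jF$, with $q\in\cA$ and $F$ a component of $\bfZ f$. In the
commutator with $\partial_x^\gamma$, at least one derivative falls on $q$, so at
most $s$ fall on $F$. Thus
\[
\norm{[\tilde P,\partial_x^\gamma]f}\lesssim\ang t^{-2}\norm{\bfZ f}_{H^s}.
\]
Put $E_s=\sum_{|\gamma|\le s}E[\partial_x^\gamma f]$, which is comparable to
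$\norm{\bfZ f}_{H^s}^2$. Applying \eqref{eq:dE} to each $\partial_x^\gamma f$
gives
\begin{equation}\label{eq:dEs}
\frac{\mathrm{d}}{\mathrm{d}t}E_s
=2\Re\sum_{|\gamma|\le s}\ang{\partial_x^\gamma\tilde Pf,\partial_x^\gamma Z_0f}
+O\big(\ang t^{-2}E_s\big).
\end{equation}
The sum is $O(\norm{Pf}_{H^s}E_s^{1/2})$. Since $\ang t^{-2}$ is integrable on
$\R$, the claim follows from Gr\"onwall's inequality, applied to
$(E_s+\epsilon)^{1/2}$ with $\epsilon\downarrow0$.
\end{proof}

\subsection{The Schr\"odinger estimate}

\begin{proposition}\label{prop:Schr}
For every $s$, all $f\in C^\infty(I;H^\infty)$, and all $t\in I$,
\[
\norm{f(t)}_{H^s}\lesssim\norm{f(0)}_{H^s}
+\Big|\int_0^t\norm{N_\pm f(t')}_{H^s}\dd t'\Big| .
\]
\end{proposition}

\begin{proof}
Since $B_\infty$ is real, integration by parts gives
\[
\Im\ang{N_\pm f,f}=\mp\frac{\mathrm{d}}{\mathrm{d}t}\norm f^2
+\int\Big(\Im(U_\infty\mp\beta_\infty)-\tfrac12\dv B_\infty\Big)|f|^2\dd x .
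\]
By \eqref{eq:limits}, the factor in parentheses lies in $\cI$, and
$\norm{[N_\pm,\partial_x^\gamma]f}\lesssim\ang t^{-2}\norm f_{H^s}$ for
$|\gamma|\le s$. Hence
\begin{equation}\label{eq:dS}
\frac{\mathrm{d}}{\mathrm{d}t}\sum_{|\gamma|\le s}\norm{\partial_x^\gamma f}^2
=\mp\Im\sum_{|\gamma|\le s}\ang{\partial_x^\gamma N_\pm f,\partial_x^\gamma f}
+O\big(\ang t^{-2}\norm f_{H^s}^2\big).
\end{equation}
Gr\"onwall's inequality applies as before.
\end{proof}

\begin{remark}[Solvability]\label{rem:exist}
For data in $H^\infty$ and $F\in C^\infty(I;H^\infty)$, the Cauchy problems for
$Pf=0$ and $N_\pm f=F$ have unique solutions in $C^\infty(I;H^\infty)$. This is
standard, and we recall Friedrichs' argument. Fix $c$, and let $\Pi_n$ be the
Fourier projection onto $|\xi|\le n$. The equations $\Pi_n\tilde Pf=0$ and
$\Pi_nN_\pm f=\Pi_nF$ are linear ODEs in $\Pi_nL^2$ with bounded, smooth
coefficients. Solve them with projected data. In \eqref{eq:dEs} and \eqref{eq:dS}
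the second entry of each pairing lies in $\Pi_nL^2$, so $\Pi_n$ may be inserted in
the first. The solutions are therefore bounded in every $H^s$, uniformly in $n$
and locally uniformly in $t$. By the equations, so are their time derivatives, and
Arzel\`a--Ascoli gives a solution. Uniqueness follows from the two propositions.
By finite speed of propagation, the resulting $u$ is the only classical solution
of \eqref{eq:IVP}.
\end{remark}

\section{Asymptotics for the Cauchy problem}\label{sec:Cauchy}

\subsection{The conjugated operators}\label{subsec:conj}

Let $\operatorname{Diff}^2_{\cB}$ denote the operators of order at most two in
$\partial_t,\partial_x$ with coefficients in $\cB$.

\begin{lemma}\label{lem:conj}
Modulo $c^{-2}\operatorname{Diff}^2_{\cB}$, the operator
$P_\pm=e^{\mp ic^2t}Pe^{\pm ic^2t}$ equals
\begin{equation}\label{eq:conj}
\mp2i\partial_t-\triangle+iB\cdot\nabla+U\mp\beta
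\pm\frac ic\Big(w\cdot\nabla+\frac12\dv w\Big).
\end{equation}
In particular, $P_\pm-N_\pm\in c^{-\kappa}\operatorname{Diff}^2_{\cB}$.
\end{lemma}

\begin{proof}
Conjugation replaces $\partial_t$ by $\partial_t\pm ic^2$, and so $Z_0$ by
$Z_0\pm i$, in \eqref{eq:Pform}. By Lemma \ref{lem:metric}, modulo
$c^{-2}\operatorname{Diff}^2_{\cB}$,
\begin{align*}
-c^{-2}(\partial_t\pm ic^2)^2-c^2&\equiv\mp2i\partial_t,&
a^{00}(Z_0\pm i)^2&\equiv\alpha,\\
2a^{0j}(Z_0\pm i)Z_j&\equiv\pm ic^{-1}w\cdot\nabla,&
c^{-1}b^0(Z_0\pm i)&\equiv\pm\tfrac i2c^{-1}\dv w,\\
a^{jk}Z_jZ_k+c^{-1}b^jZ_j&\equiv0,&
i\beta(Z_0\pm i)&\equiv\mp\beta .
\end{align*}
The other terms are unchanged. The last assertion follows from \eqref{eq:B}.
\end{proof}

\subsection{\texorpdfstring{Estimates on $u-v$}{Estimates on u-v}}\label{subsec:proof}

Let $\delta=\delta(|t|,c)>0$ be nondecreasing in $|t|$. For a $c$-dependent
$f\in C^\infty(I;H^\infty)$, write $f=\cO(\delta)$ if
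$\norm{Z_0^jf(t)}_{H^s}\le C_{j,s}\,\delta$ for all $j,s\in\N$.

\begin{lemma}\label{lem:stab}
If $Pf=\cO(\delta)$ and $\norm{\bfZ f(0)}_{H^s}\lesssim\delta(0,c)$ for every $s$,
then $f=\cO(\ang t\delta)$.
\end{lemma}

\begin{proof}
Proposition \ref{prop:energy} gives the bounds for $j=0,1$ and all $s$. By
\eqref{eq:normal},
\[
Z_0^2f=c^{-2}\tilde Pf-f-c^{-2}(H+KZ_0+R)f .
\]
Here $\tilde Pf=\cO(\delta)$. The other terms involve only spatial derivatives of
$f$ and $Z_0f$, with coefficients in $\cB$. Apply $Z_0^{j-2}$ and induct on $j$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:flat} and \ref{thm:main}]
By Proposition \ref{prop:Schr}, the functions $v_\pm(t)$ are bounded in every
$H^s$, uniformly on $I$. By the equation $N_\pm v_\pm=0$, so are all of their time
derivatives. Since $Z_0\circ e^{\pm ic^2t}=e^{\pm ic^2t}(Z_0\pm i)$,
Lemma \ref{lem:conj} gives
\[
P(u-v)=-\sum_\pm e^{\pm ic^2t}(P_\pm-N_\pm)v_\pm=\cO(c^{-\kappa}).
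\]
We have $\varphi_++\varphi_-=\varphi$ and $i(\varphi_+-\varphi_-)=\psi$, so
\[
(u-v)|_{t=0}=0,\qquad Z_0(u-v)|_{t=0}=-c^{-2}\partial_t(v_++v_-)|_{t=0}.
\]
Lemma \ref{lem:stab} now yields $u-v=\cO(c^{-\kappa}\ang t)$. As $H^s\subset L^p$
for $s>d/2$ and $p\in[2,\infty]$, this proves \eqref{eq:fixed} for all $t\in I$.

With $I=[-T,T]$ and Example \ref{ex:EM}, we obtain Theorem \ref{thm:flat}. With
$I=\R$, we obtain the first claim of Theorem \ref{thm:main}. The second follows
because
\[
(1+r^2+t^2)^{-3/4-\varepsilon}\ang t\le\ang t^{-1/2-2\varepsilon}\in L^p(\R_t)
\quad\text{for all }p\in[2,\infty].\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{The term of order $1/c$}{The term of order 1/c}}\label{subsec:sharp}

It remains to justify Remark \ref{rem:Q}. Assume (S), and let a prime denote the
derivative in $1/c$ at $1/c=0$. By Lemma \ref{lem:conj} and Taylor's theorem,
$P_\pm=N_\pm+c^{-1}M_\pm+c^{-2}Q_\pm$, where $Q_\pm\in\operatorname{Diff}^2_{\cB}$
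and
\begin{equation}\label{eq:M}
M_\pm=iB'\cdot\nabla+U'\mp\beta'
\pm i\Big(w_\infty\cdot\nabla+\frac12\dv w_\infty\Big).
\end{equation}
Taking the sum and the difference shows that (Q) is equivalent to $M_+=M_-=0$.
Define
\[
y=e^{-ic^2t}y_-+e^{ic^2t}y_+,\qquad N_\pm y_\pm=-M_\pm v_\pm,\qquad y_\pm|_{t=0}=0.
\]

\begin{proposition}\label{prop:sharp}
Assume \textup{(S)}.
\begin{itemize}
\item[(a)] We have $u-v-c^{-1}y=\cO\big(c^{-2}\ang t\log(2+|t|)\big)$. Hence
\eqref{eq:weighted} always holds with $\kappa=2$ once $v$ is replaced by
$v+c^{-1}y$.
\item[(b)] If \textup{(Q)} fails, there are Schwartz data $\varphi,\psi$ for which
$c\,|u-v|$ converges locally uniformly to a function that is not identically zero.
For these data and $L=1$, the left-hand side of \eqref{eq:weighted} is not
$o(1/c)$, for any $p$ and $\varepsilon$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The coefficients of $M_\pm$ lie in $S^{-1}$, so
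$\norm{M_\pm v_\pm(t)}_{H^s}\lesssim\ang t^{-1}$. By Proposition \ref{prop:Schr}
and the equation, $y_\pm$ and its time derivatives are $O(\log(2+|t|))$ in every
$H^s$. Moreover,
\[
P_\pm(v_\pm+c^{-1}y_\pm)=c^{-2}\big(M_\pm y_\pm+Q_\pm(v_\pm+c^{-1}y_\pm)\big).
\]
At $t=0$, $\bfZ(u-v-c^{-1}y)$ is $O(c^{-2})$ in every $H^s$, because
$y_\pm|_{t=0}=0$. Apply Lemma \ref{lem:stab} with $\delta=c^{-2}\log(2+|t|)$. In
\eqref{eq:weighted}, the logarithm is absorbed by $\varepsilon$.

(b) Suppose that $M_+\ne0$; the other case is symmetric. Choose $t_0$ and
$\chi\in C_{\mathrm c}^\infty(\R^d)$ with $M_+(t_0)\chi\ne0$. Solve $N_+f=0$ with
$f(t_0)=\chi$, using Remark \ref{rem:exist} with initial time $t_0$. Let $\varphi$
be a Schwartz function close to $f(0)$ in $H^1$, and let $\psi=i\varphi$. Then
$\varphi_+=\varphi$ and $\varphi_-=0$, so $v_-=y_-=0$. By
Proposition \ref{prop:Schr}, $v_+(t_0)$ is close to $\chi$ in $H^1$. For a
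sufficiently good approximation we thus have $M_+v_+\not\equiv0$, and so
$y_+\not\equiv0$. By (a), $c\,|u-v|\to|y_+|$ locally uniformly.
\end{proof}

\appendix
\section{Index of notation}
\begin{itemize}
\item $H^\infty$, $L$, $u$, $v$, $v_\pm$, $\varphi_\pm$: \S\ref{sec:intro}.
\item $\triangle$, $Z_\mu$, $\bfZ$: the beginning of \S\ref{sec:main}.
\item $P$, $N_\pm$, $U=W+\alpha$, (S), (Q): \S\ref{subsec:results}.
\item $I$, $\cA$, $\cB$, $\cI$: \S\ref{subsec:assumptions}.
\item $\tilde P$, $H$, $K$, $R$: \eqref{eq:Ptilde} and \eqref{eq:normal}.
\item $P_\pm$, $\operatorname{Diff}^2_{\cB}$, $\cO(\delta)$, $M_\pm$:
\S\ref{sec:Cauchy}.
\end{itemize}

\end{document}
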